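# A short proof of a sharp Ramsey bound for slowly growing hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattheus, Mubayi, Nie and Verstraëte proved that $r(F,n)=\Omega(n^k/(\log n)^{2k-2})$ for every $k\ge3$ and every slowly growing $k$-graph $F$ that is not $k$-partite. We give a short, self-contained proof of the stronger bound $r(F,n)=\Omega(n^k/\log n)$. The construction uses independent random blocks, and its analysis needs only Markov's inequality and the union bound. The bound is best possible for this class, and it confirms their conjecture that $r(F_5,n)=\Theta(n^3/\log n)$.

## 1. Introduction

For a $k$-uniform hypergraph ($k$-graph) $F$, let $r(F,n)$ be the least $N$ such that every $F$-free $k$-graph on $N$ vertices has an independent set of size $n$. We call $F$ *slowly growing* if its edges can be ordered $e_1,\dots,e_t$ so that
$$|e_s\setminus(e_1\cup\dots\cup e_{s-1})|\le 1\qquad(2\le s\le t).$$
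It is *$k$-partite* if its vertices can be split into $k$ parts so that every edge has one vertex in each part. Logarithms are natural.

Two examples are central. The $k$-graph $T_k$ has edges $\{u_1,\dots,u_{k-1},v_i\}$ for $1\le i\le k$, together with $\{v_1,\dots,v_k\}$. Deleting the edge $\{u_1,\dots,u_{k-1},v_k\}$ gives $F_{2k-1}$. In particular, $F_5\cong\{123,124,345\}$.

### Previous results

Mattheus, Mubayi, Nie and Verstraëte [7, Theorem 1.2] proved that for every $k\ge3$ there is $c_k>0$ such that
$$r(F,n)\ge \frac{c_k\,n^k}{(\log n)^{2k-2}}\tag{1}$$
for all $n\ge2$ and all slowly growing $k$-graphs $F$ that are not $k$-partite. They conjectured that $r(F_5,n)=\Omega(n^3/\log n)$ [7, Conjecture 1]. To my knowledge, (1) is the best previous bound both for the whole class and for $F_5$, and theirs is the only previous proof.

Kostochka, Mubayi and Verstraëte [6, Theorem 2] proved that there is $C_k>0$ such that
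$$r(T_k,n)\le \frac{C_k\,n^k}{\log n}\qquad(n\ge2).\tag{2}$$
Bohman, Mubayi and Picollelli [1] obtained a matching lower bound for $T_k$ by analysing the random greedy $T_k$-free process.

### What is new

**Theorem 1.** *For every $k\ge3$ there is $c_k>0$ such that, for every slowly growing $k$-graph $F$ that is not $k$-partite and every $n\ge2$,*
$$r(F,n)\ge \frac{c_k\,n^k}{\log n}.$$

This implies (1) and improves it by a factor of order $(\log n)^{2k-3}$. It is also sharp.

**Corollary 2.** *For every $k\ge3$, both $r(F_{2k-1},n)$ and $r(T_k,n)$ are $\Theta(n^k/\log n)$. In particular, $r(F_5,n)=\Theta(n^3/\log n)$.*

*Proof.* Listing $\{v_1,\dots,v_k\}$ last shows that $F_{2k-1}$ is slowly growing. It is not $k$-partite, because $v_1$ and $v_2$ would be forced into the same part although they share an edge. Since $F_{2k-1}\subseteq T_k$, Theorem 1 and (2) give the result. ∎

So Theorem 1 settles the conjecture of [7] and reproves the Ramsey bound of [1] for $k\ge3$.

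The proof in [7] starts from an incidence graph of polynomials over a finite field. It computes the spectrum, derives balanced supersaturation from the expander mixing lemma and a martingale inequality, iterates the hypergraph container theorem, and passes to a random subset. The proof below uses none of these steps and relies on no cited result.

### The idea, and credit

As in [7], we place a complete $k$-partite $k$-graph on each of many blocks and force every slowly growing subgraph to stay in one block. Lemma 3 adapts [7, Proposition 2.3], and earlier random block constructions appear in [2, 8].

In [7], algebra ensures that no two blocks share $k-1$ vertices. We instead choose the blocks independently, let them overlap, and discard every edge that has $k-1$ vertices in a second block. This leaves enough randomness for a direct union bound over all $n$-sets.

Showing that every $n$-set keeps an edge after deletions is a strategy that goes back to Erdős [3]. The idea of overlaying random blown-up structures and deleting their conflicts was suggested by the construction of Hefty, Horn, King and Pfender [5] for $R(3,n)$.

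## 2. The construction

Fix $k\ge3$ and let $n$ be sufficiently large in terms of $k$. Asymptotic notation refers to $n\to\infty$. Put $\delta=1/(64k)$ and
$$N=\Big\lfloor \frac{\delta^4}{3k^k}\cdot\frac{n^k}{\log n}\Big\rfloor,\qquad a=\lfloor\delta^3n\rfloor,\qquad p=\frac{ka}{N},\qquad M=\Big\lfloor\frac{\delta}{p^{k-1}}\Big\rfloor .$$
Then
$$p\sim\frac{3k^{k+1}}{\delta}\cdot\frac{\log n}{n^{k-1}},\qquad\text{and so}\qquad n^{3/2}p\to0.\tag{3}$$

A *block* is a set $B\subseteq[N]$ of size $ka$, together with an ordered partition of $B$ into $k$ parts of size $a$. A *transversal* of $B$ is a $k$-set with one vertex in each part. Choose blocks $B_1,\dots,B_M$ independently and uniformly at random, and define a $k$-graph $H$ on $[N]$ as follows.

> A $k$-set $e$ is an edge of $H$ if, for some $i$, it is a transversal of $B_i$ and $|e\cap B_j|\le k-2$ for all $j\ne i$.

**Lemma 3.** *Every slowly growing subgraph of $H$ is $k$-partite.*

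*Proof.* Let $e_1,\dots,e_t$ be its edges in a slowly growing order, and let $e_1$ be a transversal of $B_i$. If $e_1,\dots,e_{s-1}$ are transversals of $B_i$, then $|e_s\cap B_i|\ge k-1$. By the definition of $H$, this forces $e_s$ to be a transversal of $B_i$. By induction all the edges are transversals of $B_i$, whose parts give the required partition. ∎

## 3. Every set of $n$ vertices contains an edge

Fix an $n$-set $S\subseteq[N]$ and write $S_i=B_i\cap S$. Define
$$w(x)=\binom{x}{k-1}\Big/\binom{n}{k-1},\qquad L=\sum_{i=1}^M w(|S_i|).$$
Thus $L$ is the proportion of $(k-1)$-subsets of $S$ covered by blocks, counted with multiplicity. We show that $L$ is very unlikely to be large, and that when $L$ is small, $S$ is very unlikely to be independent.

**Lemma 4.** $\Pr(L>4\delta)\le n^{-kn}$.

*Proof.* Let $X=|S_1|$. Any given $x$ vertices all lie in $B_1$ with probability at most $p^x$. Hence
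$$\mathbb E\,w(X)\le p^{k-1}\qquad\text{and}\qquad \Pr(X=x)\le(np)^x.$$
Also $X\le ka\le\delta^2n$, and $w(x)\le(x/n)^{k-1}\le(x/n)^2$ for integers $0\le x\le n$.

Put $\lambda=(k/\delta)\,n\log n$, and split the possible values $x$ of $X$ into two ranges.

- If $x\le n^{1/3}$, then $\lambda w(x)\le\lambda n^{-4/3}\le1$, so $\exp(\lambda w(x))\le1+2\lambda w(x)$.
- If $n^{1/3}<x\le\delta^2n$, then $\lambda w(x)\le\lambda\delta^2x/n=k\delta x\log n$, so $\exp(\lambda w(x))\le n^{x/2}$.

Therefore
$$\mathbb E\exp(\lambda w(X))\le 1+2\lambda p^{k-1}+\sum_{x>n^{1/3}}(n^{3/2}p)^x\le1+3\lambda p^{k-1}.$$
The last step follows from (3): the sum is $O(2^{-n^{1/3}})$, while $\lambda p^{k-1}\ge n^{-k^2}$.

The blocks are independent and $Mp^{k-1}\le\delta$, so $\mathbb E\exp(\lambda L)\le\exp(3\delta\lambda)$. Markov's inequality gives $\Pr(L>4\delta)\le\exp(-\delta\lambda)=n^{-kn}$. ∎

**Lemma 5.** $\Pr(S\text{ is independent in }H\text{ and }L\le4\delta)\le2n^{-kn}$.

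*Proof.* Let $I$ be the set of indices $i$ for which $S_i$ is a transversal of $B_i$. Say that distinct indices $i,j\in[M]$ *clash* if $|S_i\cap S_j|\ge k-1$. If $i\in I$ clashes with no index, then $S_i$ is an edge of $H$. So if $S$ is independent, there is a set $J\subseteq I$ with $|J|\ge|I|/2$ such that either

- (a) every $i\in J$ clashes with a smaller index, or
- (b) every $i\in J$ clashes with a larger index.

Condition on $I$ and on all the sizes $|S_i|$. These determine $L$, and we suppose that $L\le4\delta$. The conditioning concerns each block separately and is invariant under permutations of $S$. Hence the $S_i$ remain independent, and each is a uniformly random subset of $S$ of its given size.

Let $i\in I$, so that $S_i$ is a uniformly random $k$-subset of $S$. Given all $S_j$ with $j\neq i$, the expected number of $(k-1)$-subsets of $S_i$ lying in a particular $S_j$ is $k\,w(|S_j|)$. So, whatever the other sets are, $i$ clashes with some index with probability at most $kL\le1/16$.

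Fix $J\subseteq I$. Revealing $S_1,\dots,S_M$ in increasing order shows that (a) has probability at most $16^{-|J|}$. Revealing them in decreasing order gives the same bound for (b). Summing over $J$, the conditional probability that $S$ is independent is at most
$$2\cdot2^{|I|}\cdot16^{-|I|/2}=2\cdot2^{-|I|}.$$
Without the conditioning, $|I|$ is binomial with parameters $M$ and $q=\Pr(1\in I)$. The probability in the lemma is therefore at most
$$2\,\mathbb E\,2^{-|I|}=2(1-q/2)^M\le2\exp(-qM/2).\tag{4}$$

It remains to estimate $q$. There are $(1+o(1))n^k$ ordered $k$-tuples of distinct vertices of $S$. For each, the probability that its $j$th vertex lies in the $j$th part of $B_1$ for all $j$ is $(1+o(1))(a/N)^k$. Given this, the probability that $B_1$ contains a further vertex of $S$ is at most $np=o(1)$. Thus $q\sim(na/N)^k=(np/k)^k$, and by (3),
$$qM\sim\frac{\delta\,p\,n^k}{k^k}\sim3kn\log n.$$
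So the right side of (4) is at most $2n^{-kn}$ for large $n$. ∎

**Proof of Theorem 1.** By Lemmas 4 and 5, and since $N\le n^k$, the probability that $H$ has an independent $n$-set is at most
$$\binom Nn\cdot3n^{-kn}\le\frac3{n!}<1.$$
Fix an outcome with no independent $n$-set. By Lemma 3, it contains no slowly growing $k$-graph $F$ that is not $k$-partite. Hence, for all such $F$ and all $n\ge n_0(k)$,
$$r(F,n)\ge N+1>\frac{\delta^4}{3k^k}\cdot\frac{n^k}{\log n}.$$
For $2\le n<n_0(k)$, the trivial bound $r(F,n)\ge n$ suffices after decreasing the constant, which still depends only on $k$. ∎

**Remark.** The hypothesis $k\ge3$ enters through $n^{3/2}p\to0$ and $w(x)\le(x/n)^2$. Both fail for graphs. For a short proof that $R(3,n)=\Theta(n^2/\log n)$, see [4].
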